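\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\mean}{mean}

\title{Sinh-Gordon Tori of Spectral Genus One and\\ constrained Willmore Minimizers in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knopf, Pe\~na Hoepner and Schmidt constructed constrained Willmore tori in $\R^4$ from the solutions of the sinh-Gordon equation of spectral genus at most one. They conjectured that these tori minimize the Willmore functional in all conformal classes near the square class. We prove this conjecture and show that the minimizers are unique. The least energy in such a class $\tau$ is given by a complete elliptic integral and equals $2\pi^2(1+|\Re\tau|)+O(|\tau-i|^2)$. We also follow the family arbitrarily far from the Clifford torus. Its members are strict local minimizers as long as the modulus $\tilde\tau$ of their period lattice obeys $|\Re\tilde\tau|<\frac12$, and the constant $\frac12$ is sharp.
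\end{abstract}

\section{Introduction}
We consider real solutions of the elliptic \textit{sinh-Gordon equation}
\begin{equation}\label{sinh}
u_{z\bar z}+2\sinh(2u)=0,\qquad z=x+iy,
\end{equation}
which depend only on $y$. They have spectral genus at most one and are labelled by an energy $h\ge0$. To such a solution and a spectral parameter $\lambda=e^{i\theta}$, Knopf, Pe\~na Hoepner and Schmidt~\cite{KPS} assign a period lattice $\tilde\Gamma$ of modulus $\tilde\tau$, a sublattice $\hat\Gamma$ of index two and modulus $\hat\tau=\frac{\tilde\tau-1}{\tilde\tau+1}$, and a conformal immersion
$$f_{h,\theta}:\C/\hat\Gamma\to\HH=\R^4.$$
The Clifford torus is $f_{0,0}$. They show that these immersions are constrained Willmore, that is, critical for
$$W(f)=\int|H|^2\,dA$$
within their conformal class. Here $H$ is half the trace of the second fundamental form. At the end of their paper they conjecture that the family realizes the minimum of $W$ in all conformal classes near $\hat\tau=i$.

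In the square class the Clifford torus is a minimizer by Li and Yau~\cite{LY}. Ndiaye and Sch\"atzle~\cite{NS} showed that products of circles minimize in the nearby rectangular classes, in every codimension. In $\Sp^3$ these products lose stability at the side ratio $\sqrt3$~\cite{KL}. For $\R^3$, Heller and Ndiaye~\cite{HN} treat the classes $a+ib$ with $b\ne1$ near $1$ and $a$ small in dependence of $b$, where a different family occurs. Ni and Wang~\cite{NW} recently proved $W\ge2\pi^2$ in every codimension, which is sharp only in the square class. None of these results determines the minimum in $\R^4$ for a non-rectangular class.

All immersions below are smooth. We call two of them \textit{equivalent} if they differ by a translation of the torus and a M\"obius transformation.\vspace{3mm}

\noindent{\bf Outline of the Paper.}
In Section~\ref{sec family} we describe the tori $f_{h,\theta}$ by a Dirac operator. In Section~\ref{sec potentials} we minimize the $L^2$-norm of its potential near the constants. Section~\ref{sec global} contains the main result, Theorem~\ref{main}: in every conformal class near the square class the torus of~\cite{KPS} is, up to equivalence, the only minimizer of $W$ among all conformal immersions into $\R^4$. As in~\cite{NS,HN}, the proof combines compactness with a local analysis. We carry out both steps on the potentials, so no existence or regularity theory for minimizers is needed. In Section~\ref{sec local} we prove for all $h$ that $f_{h,\theta}$ is a strict local minimizer if $|\Re\tilde\tau|<\frac12$, and that this fails directly beyond $\frac12$ (Theorem~\ref{local}).

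Schmidt~\cite{Sch} has conjectured the value of the minimum in $\R^4$ for every conformal class. We do not prove that conjecture: away from a neighborhood of the square class, whose size we do not estimate, our result is local.

\section{The Tori of Spectral Genus at most One}\label{sec family}
We write $\HH=\C\oplus j\C$ with $k=ij$, and call the first component the complex part. An immersion $f$ is conformal if and only if $f_y=Nf_x$ for a map $N$ to the unit sphere $\Sp^2\subset\Im\HH$, the \textit{left normal}. On $\HH$-valued functions we use the self-adjoint operator
$$D=\tfrac12(k\,\partial_y-j\,\partial_x).$$
The first lemma is standard in quaternionic function theory~\cite{PP}.

\begin{lemma}\label{dirac}
Let $s:\C\to\HH\setminus\{0\}$ be periodic up to sign with respect to a lattice $\Gamma$. Put $N=s^{-1}is$ and $V=(Ds)s^{-1}$, and let $U$ be the complex part of $V$. Then all functions $f$ obey
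\begin{equation}\label{product}
(D-V)(sf)=\tfrac12ks(f_y-Nf_x).
\end{equation}
If $f$ is a conformal immersion of $\C/\Gamma$ with left normal $N$, then
\begin{equation}\label{energy}
W(f)=\frac14\int|\nabla N|^2\,dx\,dy=4\int|U|^2\,dx\,dy.
\end{equation}
\end{lemma}
\begin{proof}
Equation~\eqref{product} follows from $ksN=js$. Write $ds\,s^{-1}=\alpha+\beta$ with values in $\C$ and $j\C$. Then
\begin{equation}\label{structure}
dN=2s^{-1}i\beta s,\qquad d\alpha=\beta\wedge\beta,\qquad 2U=-j(\beta_x+i\beta_y),
\end{equation}
where $\beta=\beta_xdx+\beta_ydy$. From $2|f_x|^2H=\Delta f=(N_y+NN_x)f_x$ we get $|H|^2|f_x|^2=|\beta_x-i\beta_y|^2$. Both $|\beta_x\pm i\beta_y|^2$ differ from $|\beta_x|^2+|\beta_y|^2=\frac14|\nabla N|^2$ by a constant multiple of the coefficient of the exact form $\beta\wedge\beta$.
\end{proof}

Every map $N$ of degree zero lifts through the Hopf fibration and hence has the form $s^{-1}is$.

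Now let $h\ge0$ and let $u(y)$ solve~\eqref{sinh} with energy $h$:
$$u''+8\sinh(2u)=0,\qquad\tfrac14u'^2+4\sinh^2u=h.$$
The substitution $2\sinh u=\sqrt h\sin\varphi$ gives $\varphi'=4\cosh u$. Hence $u(y+\frac L2)=-u(y)$, and with $\gamma=e^u$ we have
\begin{equation}\label{L}
L=\int_0^{2\pi}\frac{d\varphi}{2\sqrt{4+h\sin^2\varphi}},\qquad\int_0^L\gamma\,dy=\int_0^L\cosh u\,dy=\frac\pi2.
\end{equation}
For complex functions $v_1(y),v_2(y)$ and real $\kappa$, the function $\psi=(v_1-jv_2)e^{i\kappa x}$ solves $D\psi=\gamma\psi$ if and only if
\begin{equation}\label{ode}
v_1'=-\kappa v_1-2i\gamma v_2,\qquad v_2'=\kappa v_2-2i\gamma v_1.
\end{equation}
If $\kappa^2=h+2+\lambda+\lambda^{-1}$ with $\lambda\notin(-\infty,0]$, then differentiation shows that a solution is given by
\begin{equation}\label{solution}
\frac{v_1'}{v_1}=-\kappa+\frac{\gamma^2(2\kappa+u')}{\gamma^2+\lambda^{-1}},\qquad
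\frac{v_2}{v_1}=\frac{i\gamma(\kappa+u'/2)}{\gamma^2+\lambda^{-1}}.
\end{equation}
We take $\lambda=e^{i\theta}$ with $|\theta|<\pi$, put $c=2+2\cos\theta$ and $\kappa=\sqrt{h+c}$, and define
\begin{gather}
s_1=(v_1-jv_2)e^{i\kappa x},\qquad s_2=\exp\Big(-2k\int_0^y\gamma\Big),\qquad f_{h,\theta}=s_1^{-1}s_2,\nonumber\\
P=\sin\frac\theta2\int_0^{2\pi}\Big(4+\frac{hc\sin^2t}{c+h\cos^2t}\Big)^{-1/2}dt,\label{P}\\
\omega_1=\frac\pi\kappa,\qquad\omega_2=-\frac P\kappa+iL,\qquad\tilde\tau=\frac{\omega_2}{\omega_1}=\frac{-P+i\kappa L}{\pi}.\nonumber
\end{gather}
The lattice $\tilde\Gamma$ is generated by $\omega_1,\omega_2$, and $\hat\Gamma$ by $\omega_2\pm\omega_1$. A function is called \textit{odd} if it changes sign under both translations $\omega_2\pm\omega_1$.

These are the tori $\mathrm f_a$ of~\cite[Section~5]{KPS}, written in the coordinates $(\hat x,\hat y,\hat\lambda)$ of that paper. Their parameter $r\in(0,1]$ is given by $h=r+r^{-1}-2$. Indeed, up to constant factors, $\gamma^{-1/2}s_1$ and $\gamma^{-1/2}s_2$ are the eigenfunctions of the polynomial Killing field at $\hat\lambda=e^{i\theta}$ and at a branch point, where $\kappa=0$. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $\sqrt{1-r^2}$.

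\begin{lemma}\label{family}
\begin{enumerate}
\item The functions $s_1,s_2$ are odd, and we may normalize $|s_1|^2=\gamma$. The map $f_{h,\theta}$ is a conformal immersion of $\C/\hat\Gamma$ with
\begin{equation}\label{W}
W(f_{h,\theta})=\frac{8\pi}\kappa\int_0^L\cosh(2u)\,dy=\frac{8\pi\mathbf E}{|1+re^{i\theta}|}=\frac{8\mathbf K\mathbf E}{\Im\tilde\tau}.
\end{equation}
\item Its left normal is
\begin{equation}\label{N}
N=wi+k\sqrt{1-w^2}\,e^{i(2\kappa x+\Psi(y))},\qquad w=-\frac{u'}{2\kappa},\qquad(1-w^2)\Psi'=J:=\frac{4\sin\theta}\kappa.
\end{equation}
Here $|w|<1$ and $\Psi(y+\frac L2)=\Psi(y)+P$. The map $N$ is harmonic, and
\begin{equation}\label{metric}
|N_x|^2=8\cosh2u+8\cos\theta,\quad|N_y|^2=8\cosh2u-8\cos\theta,\quad\langle N_x,N_y\rangle=8\sin\theta.
\end{equation}
\item The function $P$ is odd in $\theta$ with $\partial_\theta P>0$, and
\begin{equation}\label{bounds}
|\theta|\le|P|<\pi,\qquad\kappa^2\ge(h+4)(1-P^2/\pi^2).
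\end{equation}
\item $\tilde\tau$ extends analytically across $h=0$, with $\tilde\tau|_{h=0}=ie^{i\theta/2}$ and $|\tilde\tau|^2=1+\frac h8+O(h^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $A_\pm=\kappa\pm u'/2$. Then
$$A_+A_-=\kappa^2(1-w^2)=2\cosh2u+2\cos\theta=\gamma^{-2}|\gamma^2+\lambda|^2>0,$$
so $|v_2/v_1|^2=A_+/A_-$. By~\eqref{ode} we have $(|v|^2)'=2\kappa(|v_2|^2-|v_1|^2)=u'|v|^2$, and $|v|^2$ is a multiple of $\gamma$. Moreover
$$\Im(v_1'/v_1)=2\sin\theta/A_-,\qquad\Im(v_2'/v_2)=2\sin\theta/A_+.$$
The shift by $\frac L2$ interchanges $A_\pm$. Hence $v(y+L)=e^{iP}v(y)$ with $P=2\kappa\sin\theta\int_0^L(A_+A_-)^{-1}dy$. Since $A_+A_-=c+h\sin^2\varphi$, the substitution $\kappa\tan\varphi=\sqrt c\tan t$ turns this into~\eqref{P}. Thus $(\omega_1,\omega_2)$ act on $s_1$ by the signs $(-,+)$ and, by~\eqref{L}, on $s_2$ by $(+,-)$.

By~\eqref{product} the map $f=f_{h,\theta}$ obeys $f_y=Nf_x$ with $N=s_1^{-1}is_1$, and $f_x=-i\kappa f\ne0$. The substitution $\gamma^2=r^{-1}\cos^2t+r\sin^2t$ gives $L=\sqrt r\,\mathbf K$ and $\int_0^L\cosh2u=\int_0^L\gamma^2=\mathbf E/\sqrt r$. Now~\eqref{W} follows from~\eqref{energy} and $\kappa\sqrt r=|1+re^{i\theta}|$.

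2. We have $|v|^2N=(|v_1|^2-|v_2|^2)i-2kv_1v_2e^{2i\kappa x}$. With the formulas above this gives~\eqref{N} and~\eqref{metric}. The two tangential components of $\Delta N+|\nabla N|^2N$ vanish because $w''=-16\cosh(2u)w$ and $J$ is constant.

3. The fraction in~\eqref{P} increases with $c$, which gives $\partial_\theta P>0$. It is bounded below by $0$ and above by both $c\tan^2t$ and $h$. These three bounds give $|P|\le\pi|\sin\frac\theta2|$, $|P|\ge|\theta|$ and $|P|\ge2\pi|\sin\frac\theta2|/\sqrt{h+4}$. Finally $4\sin^2\frac\theta2=h+4-\kappa^2$.

4. Up to $O(h^2)$ we have $L=\frac\pi2(1-\frac h{16})$ and $P=\pi\sin\frac\theta2\,(1-\frac h{16})$.
\end{proof}

\begin{lemma}\label{kernel}
If $|\Re\tilde\tau|<\frac{\sqrt3}2$, then the odd solutions of $D\psi=\gamma\psi$ form the space $s_1\HH+s_2\HH$.
\end{lemma}
\begin{proof}
We expand $\psi$ in the functions $e^{im\kappa x}$. Each coefficient solves~\eqref{ode} with $m\kappa$ in place of $\kappa$ and has a unimodular Floquet multiplier. Right multiplication by $j$ interchanges $\pm m$, so let $m\ge0$. The case $m=0$ gives $s_2\HH$.

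For $m=1$ the multiplier has to be $e^{iP}$. The second multiplier $e^{-iP}$ of~\eqref{ode} is different unless $\theta=0$. If $\theta=0$ we may take $v_1>0$. For an independent solution $\tilde v$ the derivative of $\tilde v_1/v_1$ is then a non-zero constant times $\gamma/v_1^2$, so $\tilde v$ is not periodic.

For $m\ge2$ we have $m^2\kappa^2>h+4$ by~\eqref{bounds}. Hence~\eqref{solution} applies with some $\lambda\in(0,1)$. The logarithm of its multiplier is
$$m\kappa\int_0^L\frac{\gamma^2-\lambda^{-1}}{\gamma^2+\lambda^{-1}}\,dy<m\kappa\int_0^L\tanh u\,dy=0.$$
The two multipliers are reciprocal, so neither is unimodular.
\end{proof}

\section{Potentials near the Product Tori}\label{sec potentials}
To compare different conformal classes we write $z=(t_1\omega_1+t_2\omega_2)/\pi$. This identifies all $\C/\hat\Gamma$ with
$$T=\R^2/\big(\Z(\pi,\pi)+\Z(-\pi,\pi)\big).$$
Functions on $T$ have frequencies $(m,n)\in\Z^2$ with $m+n$ even, and odd functions have frequencies with $m+n$ odd. A dilation of $z$ multiplies $D$ and all potentials by a positive constant. After such a dilation, which is trivial for $h=0$, we have
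$$D=a_1\partial_1+\rho\,a_2\partial_2,\qquad a_1=-\frac{j\Im\tilde\tau+k\Re\tilde\tau}{|\tilde\tau|},\qquad a_2=k,\qquad\rho=\frac1{|\tilde\tau|}.$$
The odd functions $e_1=e^{-a_1t_1}$ and $e_2=e^{-a_2t_2}$ obey $De_1=e_1$ and $De_2=\rho e_2$. For $h=0$ they agree with $s_1,s_2$ up to constant right factors. Then $f_{0,\theta}$ is a product of two circles with $\hat\tau=i\tan\frac{\pi+\theta}4$. The range $|\theta|<\frac\pi3$ corresponds to side ratios below $\sqrt3$.

Let $\mathcal V$ be the real Hilbert space of potentials $V=U+b$, where $U\in L^2(T,\C)$ has real mean value and $b\in j\C$ is constant. In this section we make the following assumption.
\begin{enumerate}
\item[(A)] $(h_n,\theta_n)\to(0,\theta_0)$ with $|\theta_0|<\frac\pi3$, and $f_n$ are conformal immersions of the corresponding tori with $W(f_n)\le W(f_{h_n,\theta_n})$. Their left normals $N_n$ have degree zero and converge almost everywhere on $T$ to the left normal $N_0$ of $f_{0,\theta_0}$.
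\end{enumerate}

\begin{lemma}\label{gauge}
Assume (A). Along a subsequence there are odd functions $\sigma_n$ without zeros such that $N_n=\sigma_n^{-1}i\sigma_n$ and such that $V_n=(D\sigma_n)\sigma_n^{-1}$ belongs to $\mathcal V$ and converges to $1$.
\end{lemma}
\begin{proof}
By~\eqref{energy} the upper limit of the Dirichlet energies of $N_n$ is at most that of $N_0$. Hence $N_n\to N_0$ strongly in $H^1$.

Choose lifts $\sigma_n$ with $|\sigma_n|=1$, made odd by a left factor $e^{it_1}$, and write $d\sigma_n\,\sigma_n^{-1}=\alpha_n+\beta_n$. After left multiplication by a map $T\to\Sp^1$, the form $\alpha_n$ has no exact part and a bounded harmonic part. Since $N_0$ depends only on $t_1$, \eqref{structure} shows $d\alpha_n\to0$ in $L^1$. The gradient of the Green function is integrable, so the coexact part of $\alpha_n$ tends to zero in $L^1$. Along a subsequence, $\alpha_n$ therefore converges in $L^1$ to a constant form $\alpha$, and $\sigma_n$, being bounded in $W^{1,1}$, converges almost everywhere. Then $\beta_n=-\frac i2\sigma_n\,dN_n\,\sigma_n^{-1}$ converges in $L^2$.

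The limit of $\sigma_n$ lifts $N_0$, so it equals $gs_1$ with $g:T\to\Sp^1$. Since $ds_1\,s_1^{-1}=-a_1dt_1$ has no complex part, we get $dg=\alpha g$, and $g$ is smooth. We replace $\sigma_n$ by $g^{-1}\sigma_n$. Then $\alpha_n\to0$ in $L^1$ and $\beta_n\to-a_1dt_1$ in $L^2$. Hence $(D\sigma_n)\sigma_n^{-1}=U_n+b_n$ with complex $U_n\to1$ in $L^2$ and $j\C$-valued $b_n\to0$ in $L^1$.

For a complex function $\chi$, the potential of $e^\chi\sigma_n$ is $e^{\bar\chi-\chi}U_n+b_n+D\chi$. Since $D\chi=-j\chi_{\bar z}$, we can solve $D\chi_n=\mean(b_n)-b_n$ with $\chi_n\to0$ in $L^1$. Then $e^{\bar\chi_n-\chi_n}U_n\to1$ in $L^2$. Adding small imaginary constants to $\chi_n$ makes the mean values real.
\end{proof}

\begin{theorem}\label{rigid}
Assume (A). Then $f_n$ is equivalent to $f_{h_n,\theta_n}$ for all large $n$.
\end{theorem}
\begin{proof}
It suffices to prove this along a subsequence, so we may use Lemma~\ref{gauge}.\vspace{2mm}

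1. \textit{Reduction to a matrix equation.} Put $\langle\phi,\psi\rangle=\mean(\bar\phi\psi)$. At the limit $(0,\theta_0)$ we have $\rho=1$ and $|\langle a_1,a_2\rangle|<\frac12$. For $\eta=(m,n)$ put $|\eta|=|ma_1+na_2|$, so that
\begin{equation}\label{norm}
|\eta|^2>m^2+n^2-|mn|\qquad\text{if }mn\ne0.
\end{equation}
On the frequencies $\pm\eta$ the operator $D$ has the eigenvalues $\pm|\eta|$. Hence the odd kernel of $D-1$ is $e_1\HH+e_2\HH$.

Since $H^{1/2}\subset L^4$, the operator $D-V:H^{1/2}\to H^{-1/2}$ depends smoothly on $V\in\mathcal V$ and $\tilde\tau$. Near the limit, its compression to the orthogonal complement of $e_1,e_2$ has an inverse $R_V$, which we extend by zero. The solutions of $D\psi=V\psi$ are then $\sum_\nu(e_\nu+R_VVe_\nu)c_\nu$ with $M(V)c=0$, where
$$M(V)_{\mu\nu}=\langle e_\mu,(V-D)e_\nu\rangle+\langle e_\mu,VR_VVe_\nu\rangle\in\HH,\qquad\mu,\nu\in\{1,2\}.$$
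By~\eqref{product} the potential $V_n$ has the two independent solutions $\sigma_n$ and $\sigma_nf_n$, so $M(V_n)=0$. Likewise $M(V_n^*)=0$ for the potential $V_n^*\to1$ of $f_{h_n,\theta_n}$, which is a multiple of $\gamma$.\vspace{2mm}

2. \textit{The linearization.} At the limit let $V=1+p$ with $p=p_0+ip_1+b$ and real functions $p_0,p_1$. The linear part of $M_{\mu\mu}$ is
$$\mean(p_0)+\langle b,a_\mu\rangle a_\mu+\mean(p_1e^{2a_\mu t_\mu})\,i.$$
The linear parts of $M_{12}+\bar M_{21}$ and $M_{12}-\bar M_{21}$ are
$$2\mean(p_0e^{a_1t_1}e^{-a_2t_2})\qquad\text{and}\qquad2\mean(p_1e^{a_1t_1}e^{a_2t_2})\,i.$$
Since $1,a_1,a_2,a_1a_2$ is a basis of $\HH$, the fifteen real components of $M$ other than $\Re M_{22}$ have independent differentials. Their common kernel $\mathcal K$ consists of all $p_0+ip_1$ such that neither function contains the frequencies $(0,0)$, $(\pm1,\pm1)$, and $p_1$ does not contain $(\pm2,0)$, $(0,\pm2)$. By~\eqref{norm} all frequencies on $T$ not named here obey $|\eta|>2$.

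By the implicit function theorem these fifteen components vanish exactly on a graph $p\mapsto V(p)$ over a neighborhood of $0\in\mathcal K$, which depends smoothly on $\tilde\tau$. On this graph we put
$$E(p)=\mean|U|^2,\qquad\Phi(p)=\Re M_{22},\qquad\delta=1-\rho.$$
By~\eqref{energy}, $W$ is a positive multiple of $E$ with a factor depending only on $\tilde\tau$. Since $M(1)=\operatorname{diag}(0,\delta)$, we have $V(0)=1$, $E(0)=1$ and $\Phi(0)=\delta$. Translations of $T$ conjugate $M$ by diagonal unitary matrices, so they preserve $E$ and $\Phi$. They fix no vector of $\mathcal K\setminus\{0\}$. Hence $dE(0)=d\Phi(0)=0$ for all $\tilde\tau$.\vspace{2mm}

3. \textit{The quadratic terms.} At the limit put $q_\mu(p)=\Re\langle e_\mu,pR_1pe_\mu\rangle$. The equation $\Re M_{11}=0$ gives $\mean U=1-q_1(p)+O(\|p\|^3)$. So the quadratic parts of $E$ and $\Phi$ are $A$ and $-B$, where
$$A(p)=\|p\|^2-2q_1(p),\qquad B(p)=q_1(p)-q_2(p).$$
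To compute $q_1$, choose a unit quaternion $\chi$ with $\chi i=-a_1\chi$ and replace $e_1$ by $e_1\chi=\chi e^{it_1}$. On functions $\chi'e^{i\xi\cdot t}$ the operator $D$ acts by $\chi'\mapsto(\xi_1a_1+\xi_2a_2)\chi'i$, and $R_1=(D+1)/(|\xi|^2-1)$ if $|\xi|\ne1$. Let $\xi=(1,0)+\eta$ and $\eta_1=\langle ma_1+na_2,a_1\rangle$. Then $|\xi|^2-1=|\eta|^2+2\eta_1$, and the expectation of $D$ is $1+\eta_1$ in the state $\chi$ and $-1-\eta_1$ in the state $i\chi$. The terms mixing $p_0$ and $p_1$ are skew-adjoint and have no real part. Therefore
$$q_1(p)=\sum_\eta\frac{(2+\eta_1)|\hat p_0(\eta)|^2+\eta_1|\hat p_1(\eta)|^2}{|\eta|^2+2\eta_1}.$$
The one exception is the term $\eta=(-2,0)$. It equals $-\frac12|\hat p_0(\eta)|^2$, because $\chi e^{-it_1}$ has eigenvalue $-1$, and it cancels the term $\eta=(2,0)$. For the other frequencies we average over $\pm\eta$. The coefficients of $|\hat p_0|^2$ and $|\hat p_1|^2$ in $A$ become
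$$\frac{|\eta|^2(|\eta|^2-4)}{|\eta|^4-4\eta_1^2}\ge1-\frac4{|\eta|^2}\qquad\text{and}\qquad\frac{|\eta|^4}{|\eta|^4-4\eta_1^2}\ge1.$$
The first vanishes for $\eta=(0,\pm2)$. Decompose $p=p^\parallel+p^\perp$ orthogonally, with $p^\parallel$ in the real span of $\cos2t_2$ and $\sin2t_2$. The cancellation above, with the indices interchanged, gives $q_2(p^\parallel)=0$. Thus for some $c_0>0$
\begin{equation}\label{AB}
A(p)=A(p^\perp)\ge c_0\|p^\perp\|^2,\qquad B(p)=\tfrac12\|p^\parallel\|^2+B(p^\perp).
\end{equation}

4. \textit{The point $V_n^*$ is critical for $E$.} On the graph the first column of $M$ vanishes, so $\psi=e_1+R_VVe_1$ solves $D\psi=V\psi$. Since $s_1$ is orthogonal to $e_2$, at $V_n^*$ this solution is $s_1$ times a constant. We differentiate the equation along the graph and pair it with $\psi$. As $D-V_n^*$ is self-adjoint, we obtain $\mean(\Re\dot V\,|s_1|^2)=0$. But $|s_1|^2$ is a multiple of $V_n^*$, so $\dot E=0$.\vspace{2mm}

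5. \textit{Comparison.} Write $V_n=V(p)$ and $V_n^*=V(p_*)$, omitting the index $n$. Then
$$p,p_*\to0,\qquad\Phi(p)=\Phi(p_*)=0,\qquad E(p)\le E(p_*).$$
On shrinking balls around $0$ the Hessians of $E$ and $\Phi$ converge uniformly to $2A$ and $-2B$. Step~4 and~\eqref{AB} give $\|p_*^\perp\|=o(\|p_*\|)$. Hence $\delta=(\frac12+o(1))\|p_*\|^2$ and $E(p_*)=1+o(\delta)$.

For small $\epsilon>0$ the form $A+\epsilon B$ is coercive. Expanding $E-\epsilon\Phi$ therefore shows $\|p\|^2=O(\delta)$. If $\delta=0$, then $p=p_*=0$. Otherwise $E(p)\le1+o(\delta)$ gives $\|p^\perp\|=o(\sqrt\delta)$, and $\Phi(p)=0$ gives $\|p^\parallel\|^2=2\delta+o(\delta)$. We translate both tori so that $p^\parallel$ and $p_*^\parallel$ are positive multiples of $\cos2t_2$. Then $d=p-p_*$ has norm $o(\sqrt\delta)$.

On the segment from $p_*$ to $p$ the gradient of $\Phi$ is $-p_*^\parallel+o(\sqrt\delta)$. Since $\Phi$ vanishes at both ends and $d^\parallel$ is a multiple of $p_*^\parallel$, we get $\|d^\parallel\|=o(\|d\|)$. Taylor's formula at the critical point $p_*$ now yields
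$$0\ge E(p)-E(p_*)=A(d)+o(\|d\|^2)\ge(c_0-o(1))\|d\|^2.$$
Hence $V_n=V_n^*$ for large $n$. So $\sigma_n,\sigma_nf_n$ is a basis of $s_1\HH+s_2\HH$. This means $f_n=(c_1+f_{h_n,\theta_n}c_2)^{-1}(c_3+f_{h_n,\theta_n}c_4)$ with an invertible matrix of constants, which is a M\"obius transform of $f_{h_n,\theta_n}$.
\end{proof}

\section{The Minimum of the Willmore Functional near the Square Class}\label{sec global}
We can now prove the conjecture of~\cite{KPS}.

\begin{theorem}\label{main}
There is $\epsilon>0$ such that for $0\le h<\epsilon$ and $|\theta|<\epsilon$ every conformal immersion $f:\C/\hat\Gamma\to\R^4$ obeys
$$W(f)\ge W(f_{h,\theta})=\frac{8\pi\,\mathbf E\big(\sqrt{1-r^2}\big)}{|1+re^{i\theta}|},\qquad h=r+r^{-1}-2.$$
Equality holds if and only if $f$ is equivalent to $f_{h,\theta}$. The conformal classes of these tori fill a neighborhood of the square class.
\end{theorem}
\begin{proof}
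By Lemma~\ref{family} the map $(h,\theta)\mapsto\tilde\tau$ is a local diffeomorphism at $(0,0)$, and it takes $h\ge0$ to $|\tilde\tau|\ge1$. So $\hat\tau$ covers the half $\Re\hat\tau\ge0$ of a neighborhood of $i$. The map $\tau\mapsto-1/\tau$ identifies the other half with this one, which proves the last statement.

Suppose that the other statements fail. Then there are $(h_n,\theta_n)\to(0,0)$ and conformal immersions $f_n$, not equivalent to $f_{h_n,\theta_n}$, with $W(f_n)\le W(f_{h_n,\theta_n})\to2\pi^2$. We show that (A) holds for a subsequence after M\"obius transformations, in contradiction to Theorem~\ref{rigid}. We use two results of~\cite{LY}. An immersion with $W<8\pi$ is an embedding. Every immersion $T\to\Sp^4\subset\R^5$ has a M\"obius transform with mean value zero (Hersch's lemma).

Let $F_n:T\to\Sp^4$ be such a transform of $f_n$. In the sphere $W=\int(1+|H|^2)\,dA$ bounds the area, which is half the Dirichlet integral. The conformal structures converge to that of $dt_1^2+dt_2^2$, and $T$ has area $2\pi^2$. Hence
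$$\limsup\mean\big(|\partial_1F_n|^2+|\partial_2F_n|^2\big)\le2,\qquad|F_n|=1,\qquad\mean F_n=0.$$
The lowest non-zero frequencies on $T$ are $(\pm1,\pm1)$. By Parseval's identity a subsequence converges strongly in $H^1$ to a map
$$F=C_1\cos(t_1+t_2)+C_2\sin(t_1+t_2)+C_3\cos(t_1-t_2)+C_4\sin(t_1-t_2).$$
Since $|F|=1$, the vectors $C_\nu\in\R^5$ are orthogonal with $|C_1|=|C_2|$ and $|C_3|=|C_4|$. Strong convergence preserves conformality, so all four lengths agree. Thus $F$ is unique up to isometries, and we may assume $F=f_{0,0}$ in the equator $\Sp^3\subset\HH$.

After rotations tending to the identity, the $F_n$ miss the north pole. We replace $f_n$ by their stereographic projections. Along a subsequence $df_n\to df_{0,0}$ almost everywhere, so the left normals converge almost everywhere. The map $\xi\mapsto\xi\,\partial_xf_n$ identifies $N_n^*T\Sp^2$ with the normal bundle of $f_n$. For large $n$ the torus is embedded, so this bundle has Euler number zero. Hence $N_n$ has degree zero, and (A) holds.
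\end{proof}

\begin{corollary}
The minimum of $W$ over all conformal immersions $\C/(\Z+\tau\Z)\to\R^4$ is
$$2\pi^2\big(1+|\Re\tau|\big)+O(|\tau-i|^2)\qquad\text{as }\tau\to i.$$
\end{corollary}
\begin{proof}
Up to $O(h^2+\theta^2)$ we have $\int_0^L\cosh2u\,dy=\frac\pi2(1+\frac{3h}{16})$ and $\kappa=2(1+\frac h8)$. So~\eqref{W} gives $W=2\pi^2(1+\frac h{16})$, while $\Re\hat\tau=(|\tilde\tau|^2-1)/|\tilde\tau+1|^2=\frac h{16}$. For $\Re\tau<0$ apply this to $-1/\tau$.
\end{proof}

\section{The Range of Local Minimizers}\label{sec local}
Now we allow arbitrary $h$. Let $f=f_{h,\theta}$ have the left normal $N$ of~\eqref{N}. For fields $\xi:\C/\hat\Gamma\to\Im\HH$ orthogonal to $N$, the second variation of $\frac12\int|\nabla N|^2$ is
$$I(\xi)=\int|\nabla\xi|^2-|\nabla N|^2|\xi|^2.$$
We say that $\xi$ has \textit{mode} $m\ge0$ if $e^{i\kappa x}\xi e^{-i\kappa x}$ contains only the $x$-frequencies $\pm m\kappa$. Different modes are orthogonal for $I$ and in $L^2$. The fields $N_x$ and $N_y$ have mode $0$, and $N_x$ generates the rotation about $i$. The rotations about $j$ and $k$ have mode $2$. For $q\in\HH$ the M\"obius transform $(1+fq)^{-1}f$ has the left normal $(1+fq)^{-1}N(1+fq)$. Differentiation at $q=0$ gives fields of mode $1$,
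$$\xi_q=[N,fq],\qquad I(\xi_q)=0.$$
The last equation holds because $N$ is harmonic and the energy~\eqref{energy} is M\"obius invariant.

For the modes $m\ge1$ we compare energy with area, following Ejiri and Micallef~\cite{EM}. By~\eqref{metric} the map
$$X=\big(N,\;4y\cos\tfrac\theta2-4x\sin\tfrac\theta2\big):\C\to\Sp^2\times\R$$
is conformal and harmonic, with metric $16\cosh^2u\,|dz|^2$. This is the usual passage from sinh-Gordon solutions to minimal surfaces in $\Sp^2\times\R$ (see~\cite{HKS}). Let $\mathbf n$ be its unit normal and put $g_\xi=\langle(\xi,0),\mathbf n\rangle$.

\begin{lemma}\label{higher}
Let $h>0$ and $|\Re\tilde\tau|<\frac12$.
\begin{enumerate}
\item $I$ is positive on the modes $m\ge3$.
\item $I$ is non-negative on mode $2$ and vanishes there only on the rotations.
\item There is a four-dimensional space $\mathcal F$ of functions with $x$-frequencies $\pm\kappa$ such that $I(\xi)>0$ for all $\xi\ne0$ of mode $1$ with $g_\xi\perp\mathcal F$. The projection of $g_{\xi_q}$ to $\mathcal F$ vanishes only for $q=0$.
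\end{enumerate}
\end{lemma}
\begin{proof}
For a map $Y$ with energy density $e=\frac12|\nabla Y|^2$ and area density $a$ we have $e^2-a^2=4|\langle Y_z,Y_z\rangle|^2$, with the complex bilinear product. Differentiating $e-a$ twice at $X$ gives
\begin{equation}\label{compare}
I(\xi)=Q(g_\xi)+\int\frac{|\langle\xi_z,N_z\rangle|^2}{\cosh^2u},
\end{equation}
where $Q$ is the second variation of area. If $g_\xi=0$ and $\langle\xi_z,N_z\rangle=0$, then $(\xi,0)$ is the image under $dX$ of a holomorphic vector field on the torus. Such a field is constant. Hence
\begin{equation}\label{zero}
g_\xi=0\quad\text{and}\quad\langle\xi_z,N_z\rangle=0\quad\text{imply}\quad\xi=0\quad\text{in every mode }m\ge1.
\end{equation}

The square of the vertical component of $\mathbf n$ is $\tanh^2u$. By the Gauss equation $|II|^2+\operatorname{Ric}(\mathbf n,\mathbf n)=1+\tanh^2u-2K$. Inserting the metric and the equation for $u$ gives
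$$Q(g)=\int|\nabla g|^2-\Big(\frac{8(h+4)}{\cosh^2u}-16\Big)g^2.$$
Both $C=\cosh^2u$ and $C=\frac{h+4}{4\cosh^2u}$ are non-constant analytic solutions of $C'^2=16C(C-1)(h+4-4C)$. So they are translates of each other. After a translation in $y$, the form $Q$ thus belongs to the operator $-\partial_x^2+\mathcal H$, where
$$\mathcal H=-\partial_y^2-16\cosh2u$$
is a Hill operator of period $\frac L2$.

We recall from~\cite{Ea} that the lowest eigenvalue $\lambda_0(t)$ with multiplier $e^{it}$, $|t|\le\pi$, is even in $t$ and strictly increasing in $|t|$. All higher eigenvalues are at least the second antiperiodic one. The antiperiodic eigenfunctions with one zero per period belong to the two lowest antiperiodic eigenvalues. Now $\cosh u$, $\sinh u$ and $u'$ are eigenfunctions of $\mathcal H$ with eigenvalues $-4(h+4)$, $-4h$ and $0$. So $\lambda_0$ runs through $[-4(h+4),-4h]$, and all higher eigenvalues are non-negative.

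1. By~\eqref{bounds} we have $9\kappa^2>\frac{27}4(h+4)$. So $Q$ is positive on the modes $m\ge3$, and~\eqref{compare} and~\eqref{zero} apply.

2. Since $N$ is harmonic, $\sqrt{1-w^2}e^{i\Psi}$ is an eigenfunction of $\mathcal H$ with eigenvalue $-4\kappa^2$ and multiplier $e^{iP}$. Hence $\lambda_0(P)=-4\kappa^2$. The functions $g(y)e^{2i\kappa x}$ on the torus have the multiplier $e^{2iP}$ over $L$, so they decompose into the multipliers $\pm e^{iP}$ over $\frac L2$. As $\pi-|P|>|P|$, the form $Q$ is non-negative on mode $2$, with a kernel of real dimension two. By~\eqref{compare} and~\eqref{zero}, $I$ is non-negative with a kernel of dimension at most two. This kernel contains the two rotations.

3. In mode $1$ there are again two multipliers over $\frac L2$. Let $\mathcal F$ be spanned by the real and imaginary parts of the two eigenfunctions which belong to $\lambda_0$. On its complement $Q(g)\ge\kappa^2\int g^2$, which proves the first claim. If $g_{\xi_q}\perp\mathcal F$, then $I(\xi_q)=0$ forces $\xi_q=0$. In this case $N(0,y)$ commutes with $f(0,y)qe^{-i\kappa x}$ for all $x$. For $q\ne0$ it would commute with $i$, in contradiction to $|w|<1$.
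\end{proof}

\begin{lemma}\label{modezero}
Let $h>0$ and $|\Re\tilde\tau|<\frac12$. If $\xi$ has mode $0$ and $\int\langle\xi,i\rangle=0$, then $I(\xi)\ge0$. Equality holds only on the span of $N_x$ and $N_y$.
\end{lemma}
\begin{proof}
The fields of mode $0$ are the $L$-periodic variations $(\zeta,\psi)$ of $(w,\Psi)$ in~\eqref{N}. We first determine the kernel of $I$ on these fields for all $\theta$.

We need that $(h,\theta)\mapsto\tilde\tau$ is an immersion for $h>0$. This is contained in~\cite[Theorem~4.1]{KPS} and can also be seen as follows. If $\dot{\tilde\tau}=0$, then $\dot W=0$ because $N$ is harmonic. By~\eqref{W} the product $\mathbf K\mathbf E$ is then stationary. Its derivative with respect to the modulus is a positive multiple of $\mathbf E^2-r^2\mathbf K^2$, which is positive since $\int_0^L\cosh2u>L$. Hence $\dot h=0$, and $\partial_\theta P>0$ gives $\dot\theta=0$.

For nearby parameters $(\check h,\check\theta)$ consider the harmonic maps $\check N(\kappa z/\check\kappa)$ and their translates. They have the form~\eqref{N} with the given $\kappa$, and
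$$\max w^2=\frac{\check h}{\check h+\check c},\qquad\frac J{1-\max w^2}=2\kappa\tan\frac{\check\theta}2.$$
These two quantities are local coordinates for $(\check h,\check\theta)$. So the derivatives of this four-parameter family are independent, and they span all solutions of the linearized equations for $(w,\Psi)$. The function $w$ has the period $\check\kappa\check L/\kappa$, over which $\Psi$ increases by $2\check P$. A derivative is therefore periodic only if $\dot{\tilde\tau}=0$. Hence the kernel is spanned by $N_x$ and $N_y$. In particular the index of $I$ on mode $0$ does not depend on $\theta$.

Completing the square in $\Psi'$ in the energy shows
$$\frac\kappa{2\pi}I(\xi)=\int_0^L\zeta\,\mathcal S\zeta+(1-w^2)\Big(\psi'-\frac{2Jw\zeta}{(1-w^2)^2}\Big)^2dy,$$
where $\mathcal S$ is the Jacobi operator of $\frac12\int\frac{w'^2-J^2}{1-w^2}+4\kappa^2(1-w^2)\,dy$. For $\theta=0$ we have $J=0$. In the variable $\arcsin w$ the operator $\mathcal S$ then becomes $-\partial_y^2-4\kappa^2(1-2w^2)=\mathcal H+4h$. Its lowest $L$-periodic eigenvalues are $-16$ and $0$. Hence the index is one for all $\theta$.

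Since $\mathcal Sw'=0$, Lagrange's identity reads
$$w'\,\mathcal S\zeta=-\Big(\frac{w'\zeta'-w''\zeta}{1-w^2}\Big)'.$$
Take $\zeta_0=1+\cos\theta\cosh2u$. From $w'=\frac4\kappa\sinh2u$ and $w''=-16w\cosh2u$ we get $w'\zeta_0'-w''\zeta_0=8\kappa^2w(1-w^2)$, so $\mathcal S\zeta_0=-8\kappa^2$. The function $2Jw\zeta_0(1-w^2)^{-2}$ changes sign under the shift by $\frac L2$ and so has a periodic primitive $\psi_0$. The field $\xi_0$ defined by $(\zeta_0,\psi_0)$ obeys
$$I(\xi_0,\xi)=-8\kappa^2\int\langle\xi,i\rangle.$$
By~\eqref{bounds} we have $|\theta|<\frac\pi2$, so $\zeta_0>0$ and $I(\xi_0)<0$. On the $I$-orthogonal complement of a negative vector, a form of index one is non-negative and vanishes only on its kernel.
\end{proof}

\begin{theorem}\label{local}
\begin{enumerate}
\item If $|\Re\tilde\tau|<\frac12$, then every conformal immersion of $\C/\hat\Gamma$ which is sufficiently $C^1$-close to $f_{h,\theta}$ and not equivalent to it has strictly larger Willmore energy.
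\item If $h>0$ and $\frac12<|\Re\tilde\tau|<\frac{\sqrt3}2$, then $f_{h,\theta}$ is a smooth limit of conformal immersions of $\C/\hat\Gamma$ with smaller Willmore energy.
\end{enumerate}
\end{theorem}
\begin{proof}
1. For $h=0$ this is contained in Theorem~\ref{rigid}. Let $h>0$, and suppose that conformal immersions $f_n\to f$ in $C^1$ obey $W(f_n)\le W(f)$ and are not equivalent to $f$.

For an $\Im\HH$-valued field $\xi$ let $\Lambda\xi\in\R^8$ consist of the projection of $g_\xi$ to $\mathcal F$ and of the $L^2$-products of $\xi$ with $N_y$ and the three rotations. By Lemma~\ref{higher}, $\Lambda$ is an isomorphism on the span of the $\xi_q$, the rotations and $N_y$. We apply the corresponding eight-parameter family of M\"obius transformations and translations to $f_n$. By the mapping degree there are parameters tending to zero for which $d_n=N_n-N$ obeys $\Lambda d_n=0$. Still $f_n\to f$ in $C^1$, and $d_n\to0$ uniformly. By~\eqref{product} and Lemma~\ref{kernel} we have $d_n\ne0$.

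Since $N$ is harmonic and $2\langle N,d_n\rangle=-|d_n|^2$, equation~\eqref{energy} gives
$$0\ge4W(f_n)-4W(f)=\int|\nabla d_n|^2-|\nabla N|^2|d_n|^2.$$
So a subsequence of $d_n/\|d_n\|_{L^2}$ converges weakly in $H^1$ and strongly in $L^2$. The limit $\xi\ne0$ is orthogonal to $N$ and obeys $I(\xi)\le0$ and $\Lambda\xi=0$.

By~\eqref{product} we have $(D-\gamma)(s_1f_n)=\frac12ks_1d_n\partial_xf_n$. We pair this with $s_2$, which commutes with $k$ and obeys $\bar s_2s_1=f^{-1}$. The result is $\int f^{-1}d_n\partial_xf_n=0$. In the limit we obtain
\begin{equation}\label{constraint}
\int f^{-1}\xi\,i\,f=0.
\end{equation}
The real part says $\int\langle\xi,i\rangle=0$. Now Lemmas~\ref{higher} and~\ref{modezero} show that $I$ is positive on every non-zero mode of $\xi$. This contradicts $I(\xi)\le0$.\vspace{2mm}

2. We first find a field of mode $2$ with $I(\xi)<0$ whenever $\frac\pi2<|P|<\pi$. If $\xi$ has mode $2$ and lies in the kernel of $I$, then $\langle\xi_z,N_z\rangle$ is holomorphic, hence constant, hence zero. Since $\mathbf n$ is nowhere vertical, every function has the form $g_{\xi'}$. Polarizing~\eqref{compare} thus shows that $g_\xi$ lies in the kernel of $Q$. On mode $2$ this kernel has real dimension two, because the multipliers $e^{\pm2iP}$ are distinct. By~\eqref{zero} the nullity of $I$ on mode $2$ is exactly two. This also holds for $h=0$.

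So the index on mode $2$ is constant on each of the two sets $\{h\ge0,\ \frac\pi2<\pm P<\pi\}$, which are connected by Lemma~\ref{family}. For $h=0$ the field $\xi=\cos(\eta\cdot t)\,i$ obeys $I(\xi)=4(|\eta|^2-4)\int|\xi|^2$. One of the frequencies $\eta=(2,\pm2)$ has $|\eta|^2=8(1-|\Re\tilde\tau|)<4$. Hence the index is positive, and we choose a smooth $\xi$ of mode $2$ with $I(\xi)<0$. It is $\tilde\Gamma$-periodic. It obeys~\eqref{constraint}, since the integrand has non-zero $x$-frequency.

Next, the integral in~\eqref{constraint} maps the $\tilde\Gamma$-periodic fields onto $\HH$. Otherwise there is $q\ne0$ with $fqf^{-1}=(\alpha+\beta N)i$ for real functions $\alpha,\beta$. Then $\Re q=-\beta w$. Since $w(y)$ has zeros and these are isolated, $\Re q=0$ and $\beta=0$. So $f^{-1}if$ is constant, and $f_yf^{-1}=-\kappa Ni$ commutes with $i$. This contradicts $|w|<1$. We choose smooth fields $\xi^1,\dots,\xi^4$ whose integrals span $\HH$.

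Consider the equation $\check f_y=\check N\check f_x$, where $\check N$ is the normalization of $N+\epsilon\xi+\sum c_\nu\xi^\nu$ and $\check f$ changes sign under $\omega_1$ and $\omega_2$, as $f$ does. By~\eqref{product} and Lemma~\ref{kernel}, the range of $\partial_y-N\partial_x$ on such functions is $\{G:\int f^{-1}G=0\}$. So the linearization with respect to $(\check f,c)$ is onto. The implicit function theorem in H\"older spaces gives a curve of solutions $(f_\epsilon,c(\epsilon))$ through $(f,0)$, and~\eqref{constraint} gives $\dot c(0)=0$. By elliptic regularity the $f_\epsilon$ are smooth conformal immersions converging smoothly to $f$. Finally~\eqref{energy} yields
$$W(f_\epsilon)=W(f)+\tfrac14\epsilon^2I(\xi)+o(\epsilon^2),$$
which is smaller than $W(f)$ for small $\epsilon\ne0$.
\end{proof}

\end{document}
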